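\documentclass[a4paper,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mg}{m_{3/2}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Minkowski and de Sitter Flat Directions with Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supergravity models with exactly flat, supersymmetry-breaking directions are known for special K\"ahler manifolds. We show that no special geometry is needed. For every real-analytic K\"ahler potential in $N$ chiral superfields, and near every point, some superpotential has an $N$-dimensional manifold of vacua with any prescribed energy. The other $N$ scalars can be made massive precisely when the known curvature bound for a single metastable vacuum holds. A stable Minkowski or de Sitter valley of this kind can be laid along a given analytic arc if and only if the arc carries a continuous field of directions with holomorphic sectional curvature above $-2/3$. For a generic K\"ahler potential the dimension $N$ cannot be exceeded. In the presence of a reflection symmetry we obtain the superpotentials in closed form and enlarge the stable range of the known models.
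\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In no-scale \emph{supergravity} (SUGRA) \cite{cfkn,ekn}, \emph{supersymmetry} (SUSY) is broken along a continuum of degenerate vacua. In the original models the potential vanishes identically. This imposes a differential equation on the K\"ahler potential $K$ \cite{bcf,cz}, and so it selects special geometries. There is more freedom if only some directions are required to be flat. For the hyperbolic plane, two superpotentials with a Minkowski flat direction can be combined into one with a \emph{de Sitter} (dS) or \emph{anti-de Sitter} (AdS) flat direction \cite{ekn,rs}. Flat space appears as a limit \cite{rs}, and the method extends to several moduli and to matter fields \cite{enno,ennov}.

Pallis \cite{pallis} argued that this mechanism is not tied to hyperbolic geometry. He gave a general one-field argument and constructed models with $N$ real flat directions on any product of $N$ flat, spherical and hyperbolic factors. The multi-field constructions of Refs.~\cite{rs,enno,ennov,pallis} use specific forms of $K$. They also use the reflection $Z\to\bar Z$, which makes the potential automatically stationary across the real slice. For a general $K$, what is known concerns single points: a metastable vacuum can be arranged if and only if the curvature along the goldstino direction obeys a bound \cite{grs,covi}.

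Here we settle the existence problem for every real-analytic $K$, with no product structure, isometry or reflection assumed, and without deforming $K$. We prove that $N$ flat directions can always be obtained, and that their stability requires nothing beyond the bound of Refs.~\cite{grs,covi}. We determine the arcs along which such a stable valley can run. We also prove that $N$ is the maximum for a generic $K$. The same number bounds the dimension of moduli spaces of supersymmetric AdS vacua \cite{dlmtw}; we deal with broken SUSY throughout.

Sec.~\ref{start} fixes the notation and states the three main results. Sec.~\ref{refl} solves the reflection-symmetric case explicitly, and Sec.~\ref{arb} removes the symmetry. Long valleys and the maximal dimension are treated in Sec.~\ref{gen}, and soft terms in Sec.~\ref{obs}. We conclude in Sec.~\ref{con}. Appendix~\ref{appA} derives the mass formulae and Appendix~\ref{appB} completes the existence proof.

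We set the reduced Planck mass to one and work at tree level with F terms only. A bar denotes complex conjugation, and $u\cdot v=\sum_iu_iv_i$ involves no conjugation.

\section{Start-Up Considerations}\label{start}

Let $K$ be real-analytic on a domain of $\mathbb C^N$, with positive metric $g_{i\bar j}=K_{i\bar j}$. Lengths are measured with $g_{i\bar j}dZ^id\bar Z^j$. For a superpotential $W$ we define, in a unitary frame,
\begin{equation}
a=e^{K/2}W,\qquad b_i=e^{K/2}D_iW,\qquad \mu_{ij}=e^{K/2}D_iD_jW .
\end{equation}
The matrix $\mu$ is symmetric, and we write $\mu(u,v)=u\cdot\mu v$. The potential is
\begin{equation}
V=F^2-3\mg^2,\qquad F=|b|,\qquad \mg=|a| .
\end{equation}
When $F\ne0$ we put $b=\beta\bar f$. The unit vector $f$, defined up to a phase, is the goldstino direction. We use the curvatures
\begin{equation}
R(u,v)=R_{i\bar jk\bar l}u^i\bar u^jv^k\bar v^l,\qquad \cR(f)=R(f,f),
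\end{equation}
normalized as in Ref.~\cite{pallis}, so that $K=\pm n\ln(1\pm|Z|^2/n)$ has $\cR=\pm2/n$.

By a \emph{valley} we mean a connected submanifold of stationary points of $V$ with $F\neq0$. On it $V$ is a constant $\Lambda$. The valley is \emph{real} if its tangent spaces contain no complex line, which requires its real dimension to be at most $N$. It is \emph{stable} if the Hessian of $V$ is positive in all transverse directions. The flat directions of Refs.~\cite{enno,pallis} are real valleys of dimension $N$.

As derived in Appendix~\ref{appA}, a point is stationary if and only if
\begin{equation}\label{stat}
\mu\bar b=2\bar a\,b .
\end{equation}
This fixes $\mu(f,f)=2\bar a\beta/\bar\beta$ and $\mu(f,f^\perp)=0$, where $f^\perp$ is the Hermitian complement of $f$. The restriction $\mu_\perp$ of $\mu$ to $f^\perp$ remains free. At a stationary point the Hermitian form $H(u,v)=V_{i\bar j}u^i\bar v^j$ is given by
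\begin{equation}\label{H}
H(v):=H(v,v)=2\mg^2|v_\parallel|^2+(\mg^2+\Lambda)|v_\perp|^2+|\mu v_\perp|^2+F^2R(f,v),
\end{equation}
where $v_\parallel$ and $v_\perp$ are the parts of $v$ along $f$ and in $f^\perp$. The sgoldstino bound \cite{grs,covi} is
\begin{equation}\label{bound}
H(f)=2\mg^2+(3\mg^2+\Lambda)\,\cR(f)>0 .
\end{equation}
Let $\lambda_*$ be the smallest singular value of $\mu_\perp$. Eq.~(\ref{H}) implies
\begin{equation}\label{large}
H(v)\ge H(f)|v_\parallel|^2-2C|v_\parallel||v_\perp|+(\lambda_*^2-C)|v_\perp|^2,
\end{equation}
where $C$ depends only on upper bounds for $\mg$, $F$ and the curvature. Hence Eq.~(\ref{bound}) and a large $\lambda_*$ give $H>0$, as observed in Ref.~\cite{covi}.

The form $H$ also controls the stability of valleys. The quadratic part $Q$ of $V$ at a stationary point obeys $Q(v)+Q(iv)=2H(v)$. On a real valley $v$ and $iv$ are never both tangent, so stability implies $H>0$. If the valley has dimension $N$, every vector is $x+iy$ with $x,y$ tangent. Tangent vectors lie in the kernel of the Hessian, so
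\begin{equation}\label{Q}
Q(x+iy)=Q(iy)=2H(y).
\end{equation}
Thus a real $N$-dimensional valley is stable if and only if $H>0$.

We can now state what will be proved.

\medskip\noindent
\textbf{Result A (existence and stability).} \emph{Fix any real-analytic $K$, a point $p$, a unit vector $f$ at $p$, and numbers $\mg\ge0$ and $\Lambda>-3\mg^2$.}
\begin{itemize}
\item[(i)] \emph{Some $W$, holomorphic near $p$, has a real $N$-dimensional valley through $p$ with these data at $p$.}
\item[(ii)] \emph{For each $d=0,1,\dots,N$, some $W$ has a stable real $d$-dimensional valley through $p$ with these data if and only if Eq.~(\ref{bound}) holds.}
\end{itemize}

\noindent
\textbf{Result B (valleys of any length).} \emph{Let $\gamma$ be a compact embedded analytic arc and let $\Lambda\ge0$. Some $W$, holomorphic near $\gamma$, has a stable real $N$-dimensional valley of energy $\Lambda$ containing $\gamma$ if and only if there is a continuous unit vector field $f$ along $\gamma$ with}
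\begin{equation}\label{twothirds}
\cR(f)>-2/3 .
\end{equation}
\emph{The condition is also sufficient for $\Lambda<0$.}

\medskip\noindent
\textbf{Result C (maximal dimension).} \emph{For almost every real polynomial $P$ of degree at most $3N+4$ in $\re Z^i$ and $\im Z^i$, the following holds wherever $K+P$ has positive metric: no superpotential has a valley of dimension greater than $N$.}

\section{Reflection-Symmetric Moduli Geometry}\label{refl}

We begin with the case that can be solved in closed form. The general solution is found in Sec.~\ref{refl1} and applied to the geometries of Ref.~\cite{pallis} in Sec.~\ref{refl2}.

\subsection{General Model}\label{refl1}

Assume that $K(Z,\bar Z)=K(\bar Z,Z)$ and that $W$ is real on the slice $Z=\bar Z$. Then $V$ is even in $\im Z$, so the slice is stationary as soon as $V$ is constant on it. On the slice $K_i=K_{\bar i}$, so $b=\nabla a$ and
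\begin{equation}
V=|\nabla a|^2-3a^2,
\end{equation}
where $\nabla$ refers to the induced metric. For $F\ne0$, the condition $V=\Lambda$ says that $s=\int da/\sqrt{3a^2+\Lambda}$ satisfies the eikonal equation $|\nabla s|=1$. As a function of $s$, $a$ then obeys $a''=3a$. All solutions are therefore
\begin{equation}\label{Wreal}
W=e^{-K(Z,Z)/2}\left(C^+e^{\sqrt3\,s(Z)}-C^-e^{-\sqrt3\,s(Z)}\right),\qquad |\nabla s|=1,\qquad \Lambda=12C^+C^- ,
\end{equation}
with $C^\pm$ real and $s$ continued holomorphically off the slice. The pairing of two Minkowski superpotentials \cite{rs,enno,ennov,pallis} thus exhausts this class in every dimension. The remaining freedom is the choice of $s$.

Let $\nu=\nabla s$, which is the goldstino direction. Let $\Pi$ project orthogonally to $\nu$, and let $S=\nabla\nabla s$, so that $S\nu=0$. The slice is the fixed set of an isometry and hence totally geodesic. Applying Eq.~(\ref{transport}) along its geodesics gives
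\begin{equation}\label{mureal}
\mu=\nabla\nabla a-a\,\mathbf 1=2a\,\nu\nu^{\sf T}+a'S-a\Pi .
\end{equation}
By Eq.~(\ref{Q}), the mass-squared matrix of the canonically normalized imaginary parts is $2H$. With $v\cdot{\sf R}v:=R(\nu,v)$ for real $v$, it reads
\begin{equation}\label{M}
M^2=4a^2\,\mathbf 1+2\Lambda\Pi-4aa'S+2a'^2\left(S^2+{\sf R}\right).
\end{equation}
This is exact in $\Lambda$.

Now take for $s$ the geodesic distance from a point of the slice. Place that point a short distance $s_0$ behind $p$, on the geodesic with tangent $\nu$, and choose $C^\pm$ to give the desired $a$ and $a'$ at $p$. Since $S=\Pi/s_0+O(s_0)$, Eq.~(\ref{mureal}) gives $\lambda_*\to\infty$ as $s_0\to0$. By Eq.~(\ref{large}), this explicit $W$ is stable near $p$ for every real direction $\nu$ that satisfies Eq.~(\ref{bound}).

\subsection{Mixed Geometry}\label{refl2}

For a product of flat, spherical and hyperbolic factors the slice is Euclidean. Its Cartesian coordinates $\xi_\alpha$ are, respectively,
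\begin{equation}
Z_\alpha,\qquad \sqrt{n_\alpha}\arctan\frac{Z_\alpha}{\sqrt{n_\alpha}},\qquad \sqrt{n_\alpha}\,{\rm artanh}\frac{Z_\alpha}{\sqrt{n_\alpha}} .
\end{equation}
Here ${\sf R}={\rm diag}(\cR_\alpha\nu_\alpha^2)$ with $\cR_\alpha=0$, $2/n_\alpha$ or $-2/n_\alpha$.

The models of Ref.~\cite{pallis} are the plane fronts $s=\nu\cdot\xi$, for which $S=0$. At $\Lambda=0$, Eq.~(\ref{M}) reproduces their stability condition \cite{ennov,pallis}, namely $3\nu_j^2<n_j$ for each hyperbolic factor $j$. The spherical fronts $s=[\sum_\alpha(\xi_\alpha+c_\alpha)^2]^{1/2}$, with small radius at $p$, need only the weaker condition
\begin{equation}
\sum_{j\ \rm hyperbolic}\frac{\nu_j^4}{n_j}-\sum_{i\ \rm spherical}\frac{\nu_i^4}{n_i}<\frac13 .
\end{equation}

For example, let $K=|Z_1|^2-\ln(1-|Z_2|^2)$. The upper limit on the share $\nu_2^2$ of SUSY breaking carried by $Z_2$ rises from $1/3$ to $1/\sqrt3$. Take $\nu_1^2=\nu_2^2=1/2$ at the origin, with $C^+=0$ and $c_1=c_2=\sqrt{3/8}$. Then Eq.~(\ref{M}) gives
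\begin{equation}
M^2_{\rm plane}=\mg^2\begin{pmatrix}4&0\\0&-2\end{pmatrix},\qquad
M^2_{\rm spherical}=\mg^2\begin{pmatrix}12&-8\\-8&6\end{pmatrix}.
\end{equation}
The first matrix has a tachyon. The second has the positive eigenvalues $(9\pm\sqrt{73})\mg^2$, and it stays positive when a small $C^+$ makes the valley dS.

\section{Arbitrary Moduli Geometry}\label{arb}

Without a reflection there is no preferred slice, and all $2N$ stationarity conditions must be solved. We treat one modulus in Sec.~\ref{arb1} and any number of moduli in Sec.~\ref{arb2}.

Both cases use the transport of $(a,b)$ along a curve $Z(t)$ of unit speed. Use a parallel unitary frame, let $\tau(t)$ be the unit tangent, and multiply $a$, $b$ and $\mu$ by a common phase $e^{i\vartheta}$ with $\dot\vartheta=\im(K_i\dot Z^i)$. This phase drops out of Eqs.~(\ref{stat}) and (\ref{H}). The chain rule for $W$ and $\partial_iW$ becomes (see Appendix~\ref{appA})
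\begin{equation}\label{transport}
\dot a=b\cdot\tau,\qquad \dot b=\mu\tau+a\bar\tau .
\end{equation}

\subsection{Uni-Modular Model}\label{arb1}

For $N=1$ we set $f=1$, $\beta=b$ and $\sigma=\tau$. On a valley, Eq.~(\ref{stat}) eliminates $\mu$ from Eq.~(\ref{transport}):
\begin{equation}\label{ode}
\dot a=\sigma\beta,\qquad \dot\beta=\bar\sigma a+2\sigma\bar a\,\beta/\bar\beta .
\end{equation}
Conversely, a solution with $\beta\neq0$ along an embedded analytic arc defines an analytic function $W=e^{-K/2-i\vartheta}a$ on the arc, which extends holomorphically to a neighbourhood. Comparing Eq.~(\ref{transport}) for this $W$ with Eq.~(\ref{ode}) gives $b=\beta$ and Eq.~(\ref{stat}). So the arc is a valley.

For any function $\sigma(t)$, Eq.~(\ref{ode}) gives
\begin{equation}
\frac{d}{dt}|\beta|^2=6\re(\bar a\sigma\beta)=3\frac{d}{dt}|a|^2 ,
\end{equation}
so $\Lambda=|\beta|^2-3|a|^2$ is conserved. If $\Lambda\ge0$ then $|\dot\beta|\le3|a|\le\sqrt3|\beta|$, so $\beta$ neither vanishes nor diverges at finite $t$. Every analytic arc is therefore a Minkowski or dS valley along its whole length. The values of $a$ and $\beta$ at one point determine $W$, and the transverse mass squared is $2H(f)$.

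An arc of constant geodesic curvature $\kappa$ has $\sigma=e^{i\kappa t}$. In any metric it admits the solution
\begin{equation}
a=\mg e^{i\rho t},\qquad \beta=i\rho\,\mg e^{it/\rho},\qquad \kappa=\rho-1/\rho,
\end{equation}
with constant gravitino mass and $\Lambda=(\rho^2-3)\mg^2$. For a circle about the origin in a rotationally symmetric geometry, this is an $R$-symmetric model of the type studied in Refs.~\cite{chh,pallisR}.

\subsection{Multi-Modular Model}\label{arb2}

For $N>1$ the valley and $W$ have to be found together from partial differential equations. The following lemma does this near a point or near an arc.

\medskip\noindent
\textbf{Lemma.} \emph{Let $X$ be a point or a compact embedded analytic arc. Let $(a,b,\mu)$ be analytic data on $X$, with $\mu$ symmetric, $b\ne0$ and $|b|^2-3|a|^2=\Lambda$, which satisfy Eq.~(\ref{stat}). Let $v_1,\dots,v_N$ be an analytic complex basis along $X$ such that, with $H$ given by Eq.~(\ref{H}):}
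\begin{itemize}
\item[(a)] \emph{$H(v_i,v_j)=0$ for $i\ne j$, and $H(v_i)\ne0$ for $i<N$;}
\item[(b)] \emph{$f$ is not in the complex span of $v_1,\dots,v_{N-1}$;}
\item[(c)] \emph{if $X$ is an arc, then $v_1=\tau$ and Eq.~(\ref{transport}) holds.}
\end{itemize}
\emph{Then some $W$, holomorphic near $X$, has these data on $X$ and has an analytic real $N$-dimensional valley containing $X$.}
\medskip

To prove this, replace $W$ and $\partial_iW$ in the potential by independent complex variables $w$ and $q_i$. This defines a function $\cV(Z,w,q)$ of $2N+1$ complex variables, which we consider where $b\neq0$. There $\partial\cV/\partial q_i$ is a nonzero multiple of $f^i$. Hence $\Sigma=\{\cV=\Lambda\}$ is an analytic manifold of real dimension $4N+1$. On $\Sigma$ we consider
\begin{equation}\label{forms}
\theta=dw-q_i\,dZ^i,\qquad \eta=\im\partial\cV ,
\end{equation}
where $\partial$ is the holomorphic differential in all $2N+1$ variables. Since $\re\partial\cV=0$ on $\Sigma$, the common kernel of $\theta$ and $\eta$ is the complex subspace
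\begin{equation}
\mathcal D=\ker\theta\cap\ker\partial\cV .
\end{equation}
It has real dimension $4N-2$, because $\partial\cV$ contains the $dq_i$ and $\theta$ does not. So the three real forms $(\theta^1,\theta^2,\theta^3)=(\re\theta,\im\theta,\eta)$ are independent on $\Sigma$. The data $(a,b)$ lift $X$ to a set $\hat X\subset\Sigma$. We proceed in three steps.

\emph{Step 1: the candidate tangent planes.} At a point of $X$, take the quadratic polynomial $W_0$ with the data $(a,b,\mu)$ there. Let $T$ be the tangent space of the graph $Z\mapsto(Z,W_0,\partial_iW_0)$ at that point. On this graph $\theta$ pulls back to zero and $\partial\cV$ pulls back to $\partial V$. Eq.~(\ref{stat}) therefore gives $T\subset\mathcal D$. Taking exterior derivatives gives
\begin{equation}\label{onT}
d\theta|_T=0,\qquad d\eta|_T=-2\im H .
\end{equation}
Let $e_i\in T$ be the vector that projects to $v_i$. By (a), all $\theta^r$ and $d\theta^r$ vanish on the real span of $e_1,\dots,e_N$. If $X$ is an arc, (c) says that $e_1$ is tangent to $\hat X$.

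\emph{Step 2: independence.} We claim that the $3N$ covectors
\begin{equation}\label{polar}
\theta^r,\qquad d\theta^r(e_i,\,\cdot\,)\qquad (r=1,2,3;\ \ i=1,\dots,N-1)
\end{equation}
are linearly independent on $\Sigma$. Restricted to $\mathcal D$, a real linear relation among them reads
\begin{equation}\label{relation}
\re d\theta(e,\,\cdot\,)+d\eta(e',\,\cdot\,)=0 .
\end{equation}
Here $e$ is a complex combination, and $e'$ a real combination, of $e_1,\dots,e_{N-1}$.

Evaluate Eq.~(\ref{relation}) on $ie_j\in T$ for $j<N$. By Eq.~(\ref{onT}) the first term vanishes. By (a) the second is a nonzero multiple of the coefficient of $e_j$ in $e'$. Thus $e'=0$. Since $\mathcal D$ is a complex space, it follows that $d\theta(e,\,\cdot\,)=0$ on $\mathcal D$.

Now $d\theta=dZ^i\wedge dq_i$, and $\mathcal D$ contains every vector that has only components $\delta q_i$, with $f^i\delta q_i=0$. So the projection of $e$ is annihilated by every covector that annihilates $f$, and it must be proportional to $f$. By (b), $e=0$. What remains of the relation involves only the $\theta^r$, which are independent. This proves the claim.

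\emph{Step 3: the superpotential.} Appendix~\ref{appB} shows that Steps 1 and 2 supply the hypotheses of the Cartan--K\"ahler theorem. The outcome is an analytic $N$-manifold $\hat L\subset\Sigma$ on which $\theta=\eta=0$. It contains $\hat X$ and is tangent there to $e_1,\dots,e_N$.

The $v_i$ are a complex basis and $X$ is compact and embedded. After shrinking $\hat L$, it therefore projects onto an embedded analytic $N$-manifold $L\supset X$ whose tangent spaces contain no complex line. The function $w$ on $L$ extends to a holomorphic function $W$ on a neighbourhood, by complexifying an analytic parametrization of $L$.

A complex-linear form that vanishes on a tangent space of $L$ is zero. We use this twice. First, $\theta=0$ gives $\partial_iW=q_i$ on $L$. So $\hat L$ lies in the graph of $(W,\partial_iW)$, and $V=\Lambda$ on $L$. Second, $\partial\cV$ vanishes on the tangent spaces of $\hat L$, which gives $\partial V=0$ on $L$. Thus $L$ is a valley.

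Finally, along $\hat X$ the tangent space of the graph is complex and contains all the $e_i$, so it equals $T$. Hence $W$ has the prescribed $\mu$, and the Lemma is proved.

\medskip
We now deduce Result A. At $p$ take $a=\mg$ and $b=(3\mg^2+\Lambda)^{1/2}\bar f$. Choose $\mu$ obeying Eq.~(\ref{stat}), with $\lambda_*$ so large that $H>0$ on $f^\perp$. Let $v_1,\dots,v_{N-1}$ be an $H$-orthogonal basis of $f^\perp$, and let $v_N$ span the $H$-orthogonal complement of $f^\perp$. The Lemma then gives part (i).

The necessity of Eq.~(\ref{bound}) in part (ii) was shown in Sec.~\ref{start}. If Eq.~(\ref{bound}) holds, a large $\lambda_*$ makes $H>0$ at $p$, and hence near $p$. By Eq.~(\ref{Q}) the valley is stable there, which settles $d=N$.

For $d<N$, choose holomorphic coordinates $\zeta=x+iy$ centred at $p$ in which $L=\{y=0\}$. Order them so that $f^N\ne0$. Add to $W$ a homogeneous cubic $\delta W$ in $\zeta^{d+1},\dots,\zeta^N$. Both $\delta W$ and its gradient are at least quadratic in these variables. So the submanifold
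\begin{equation}
L_d=\{y=0,\ x^{d+1}=\dots=x^N=0\}
\end{equation}
remains a valley, and the data at $p$ are unchanged. At $p$ the quadratic part of $V$ changes by $2\re(e^{K/2}\bar\beta f^i\partial_i\delta W)$. The constant operator $f^i\partial_i$ maps the cubics in these variables onto the quadratics. We can therefore arrange
\begin{equation}
Q=2H(y)+\epsilon\sum_{i>d}\left[(x^i)^2-(y^i)^2\right].
\end{equation}
For small $\epsilon>0$ this is positive transversally to $L_d$, and by continuity $L_d$ is stable near $p$. This completes the proof of Result A.

The argument applies to any data with $H>0$. In particular, every SUSY-breaking vacuum with positive scalar masses squared can be turned into a point of a stable $N$-dimensional valley by changing only the cubic and higher terms of $W$. The vacuum energy, the F terms and the fermion masses at that point are unaffected.

\section{Generalization}\label{gen}

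We next ask how long a stable valley can be (Sec.~\ref{gen1}) and whether it can have more than $N$ dimensions (Sec.~\ref{gen2}).

\subsection{Valleys of Any Length}\label{gen1}

We prove Result B. On a stable real valley with $\Lambda\ge0$, Eq.~(\ref{bound}) gives $\cR(f)>-2\mg^2/F^2\ge-2/3$. The field $f=\bar b/F$ is continuous, so the condition is necessary.

For sufficiency we construct data for the Lemma with $H>0$ along $\gamma$. Let $t\in[0,\ell]$ be the arc length, and first assume $N\ge2$. The difficulty is that Eq.~(\ref{transport}) fixes $\mu\tau$, so $\mu_\perp$ cannot simply be chosen large. We make it large by letting the goldstino direction oscillate rapidly with small amplitude, in the spirit of Nash's construction of isometric embeddings \cite{nash}.

\emph{The goldstino direction.} In a parallel frame, approximate the given field by a polynomial $\tilde f(t)$. The set $\{c\tau(t)-\tilde f(t):c\in\mathbb C,\ t\in[0,\ell]\}$ has dimension at most $3<2N$. Add to $\tilde f$ a small constant vector outside this set and normalize. The result is an analytic unit field $f_0$ that obeys Eq.~(\ref{twothirds}) and is nowhere a complex multiple of $\tau$.

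Let $u_0$ be the unit vector along the part of $\tau$ orthogonal to $f_0$. Define the orthonormal pair
\begin{equation}\label{osc}
f=e^{i\psi}\left(\cos\epsilon\,f_0+e^{i\omega t}\sin\epsilon\,u_0\right),\qquad
u=-e^{-i\omega t}\sin\epsilon\,f_0+\cos\epsilon\,u_0 ,
\end{equation}
where the real phase $\psi(t)$ is chosen so that $\bar f\cdot\dot f=0$. Then $\tau=\sigma f+\sigma'u$ with $|\sigma|^2+|\sigma'|^2=1$. Fix $\epsilon>0$ so small that, for some $\delta>0$ and for all $t$ and $\omega$,
\begin{equation}
\sigma'\ne0,\qquad \cR(f)\ge-2/3+\delta .
\end{equation}
Differentiating Eq.~(\ref{osc}) gives, uniformly in $t$,
\begin{equation}\label{fast}
|\bar u\cdot\dot f|=\omega\sin\epsilon\cos\epsilon+O(1)\qquad(\omega\to\infty).
\end{equation}
The term containing $\dot\psi$ does not contribute, because $\bar u\cdot f=0$.

\emph{The data $a$ and $b$.} Solve Eq.~(\ref{ode}) with this $\sigma$ and with $|\beta|^2-3|a|^2=\Lambda$, and put $b=\beta\bar f$. Choose $m_0>0$ with $\min(1,\delta)\,m_0^2\ge|\Lambda|$, and start from $|a(0)|=2m_0e^{2\ell}$. As long as $|a|\ge m_0$ we have $\sqrt2|a|\le|\beta|\le2|a|$, and so $|\dot a|\le2|a|$. The solution therefore exists on the whole arc and obeys
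\begin{equation}\label{uniform}
2m_0\le|a|\le2m_0e^{4\ell},\qquad H(f)\ge\delta|\beta|^2-\tfrac23\Lambda\ge\delta m_0^2 .
\end{equation}
These bounds do not depend on $\omega$.

\emph{The matrix $\mu$.} Complete $f,u$ to an analytic unitary frame with vectors $u_3,\dots,u_N$. Define a symmetric $\mu$ by
\begin{equation}
\mu(f,f)=\frac{2\bar a\beta}{\bar\beta},\qquad \mu(f,v)=0,\qquad
\mu(u,v)=\frac{v\cdot(\beta\dot{\bar f}-a\bar\tau)}{\sigma'},\qquad \mu(u_i,u_j)=\lambda\delta_{ij},
\end{equation}
for all $v\in f^\perp$. The first two relations are Eq.~(\ref{stat}). The equation for $\dot a$ in Eq.~(\ref{transport}) holds by Eq.~(\ref{ode}). So does the equation for $\dot b$ contracted with $f$. The equation for $\dot b$ contracted with $v\in f^\perp$ is the third relation.

By Eqs.~(\ref{fast}) and (\ref{uniform}), $|\mu(u,u)|\to\infty$ uniformly as $\omega\to\infty$. For $N=2$ this quantity is $\lambda_*$. For $N>2$, at fixed large $\omega$, block inversion shows that $\mu_\perp^{-1}\to{\rm diag}(1/\mu(u,u),0,\dots,0)$ uniformly as $\lambda\to\infty$. Taking first $\omega$ and then $\lambda$ large, we make $\lambda_*$ as large as we wish along $\gamma$. Eqs.~(\ref{large}) and (\ref{uniform}) then give $H>0$.

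\emph{The basis.} Orthogonalize $(\tau,f,u_3,\dots,u_N)$ with respect to $H$. Call the first vector $v_1=\tau$, the second $v_N$, and the rest $v_2,\dots,v_{N-1}$. Conditions (a)--(c) hold, so the Lemma gives a valley containing $\gamma$. It is stable near $\gamma$ because $H>0$.

For $N=1$ no oscillation is needed. The solution of Sec.~\ref{arb1} with the same initial value obeys Eq.~(\ref{uniform}), and so it is stable. This proves Result B.

\subsection{Maximal Dimension}\label{gen2}

In some geometries the bound $N$ follows at once. If $R(u,v)\ge0$ for all $u,v$, then Eq.~(\ref{H}) gives $H>0$ at every stationary point with $\Lambda\ge0$ and $\mg\ne0$. The kernel of the Hessian then contains no complex line, so a valley through such a point has dimension at most $N$. This covers all products of flat and spherical factors. The bound cannot hold for every $K$, since the original no-scale model \cite{cfkn} has $N=1$ and two flat directions. Result C says that such geometries are exceptional.

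We prove it by counting Taylor coefficients. Let $J_k$ be the space of real polynomials of degree at most $k$ in $2N$ real variables. Put
\begin{equation}
k=3N+2,\qquad B=\binom{N+k+1}{N},\qquad\text{so that}\qquad \binom{N+k+1}{N+1}=3B .
\end{equation}

A valley of dimension greater than $N$ contains one of dimension $N+1$. Centre the real coordinates at a point $p$ of the latter. After one of finitely many permutations of the coordinates, it is a graph $y=\chi(x)$, with $x\in\mathbb R^{N+1}$, $y\in\mathbb R^{N-1}$ and $\chi(0)=0$. Then
\begin{equation}
V=\Lambda+U\big(x,\,y-\chi(x)\big),
\end{equation}
where the Taylor series of $U(x,y)$ has no terms of degree zero or one in $y$.

To order $k$, $V$ is thus a polynomial function of $\Lambda$, of $U$ to order $k$, and of $\chi$ to order $k-1$. Compared with a general element of $J_k$, $U$ lacks the $3B$ coefficients of degree zero in $y$. It also lacks those of degree one in $y$, which are at least as many as the coefficients of $\chi$. The resulting Taylor polynomials of $V$ therefore lie in a set $\mathcal A\subset J_k$ that is a finite union of smooth images of spaces of dimension at most $\dim J_k-3B+1$.

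Next consider all triples $(P,p,\mathsf w)$. Here $P\in J_{k+2}$, $p$ is a point, and $\mathsf w$ is the Taylor polynomial of $W$ at $p$ to order $k+1$. We require that $K+P$ has positive metric at $p$ and that $F\ne0$ there. These triples form a manifold of dimension $\dim J_{k+2}+2N+2B$. Let $\Phi$ send a triple to the Taylor polynomial of $V$ at $p$ to order $k$.

The map $\Phi$ is a submersion. Indeed, vary $P$ by a polynomial $\delta P$ that is homogeneous of degree $r+2$ about $p$, where $0\le r\le k$. Then
\begin{equation}
\delta V=-F^2f^i\bar f^j\,\partial_i\partial_{\bar j}\,\delta P+O(|Z-p|^{r+1}),
\end{equation}
with $F$ and $f$ evaluated at $p$. The operator here is a nonzero multiple of the Laplacian in one complex variable. It maps the homogeneous real polynomials of degree $r+2$ onto those of degree $r$. So the differential of $\Phi$ is block triangular with surjective diagonal blocks.

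A submersion is locally a projection. Hence $\Phi^{-1}(\mathcal A)$ is covered by countably many smooth images of manifolds of dimension at most
\begin{equation}
\dim J_{k+2}+2N+1-B<\dim J_{k+2},
\end{equation}
where we used $B\ge4N+3$. Its projection to the space of polynomials $P$ has measure zero. This projection contains every $P$ for which some $W$ has, at some point, a valley of dimension greater than $N$. Since $k+2=3N+4$, Result C follows.

\section{Link to the Observable Sector}\label{obs}

The valleys can serve as hidden sectors in the usual way \cite{bim,pallis}. Add $\sum_\alpha|\Phi_\alpha|^2$ to $K$, and add $W_{\rm O}=h\Phi_1\Phi_2\Phi_3+m_{\rm O}\Phi_4\Phi_5$ to $W$. The potential has no term linear in the $\Phi_\alpha$, so every valley survives at $\Phi_\alpha=0$. Besides the supersymmetric terms, the expansion of $V$ contains the standard soft terms
\begin{equation}
(\mg^2+\Lambda)\sum_\alpha|\Phi_\alpha|^2+\left[A\,\hat h\,\Phi_1\Phi_2\Phi_3+(A-\bar a)\,\hat m_{\rm O}\,\Phi_4\Phi_5+{\rm h.c.}\right].
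\end{equation}
Here $(\hat h,\hat m_{\rm O})=e^{K/2}(h,m_{\rm O})$ and $A=\bar\beta f^iK_i$. Result A shows that the presence of $N$ hidden flat directions places no further restriction on these parameters. Every value that arises at an isolated hidden vacuum with positive masses squared also arises at a point of a stable $N$-dimensional valley with the same $K$.

\section{Conclusions}\label{con}

The $N$ flat directions found in Refs.~\cite{rs,enno,ennov,pallis} for particular geometries exist for every real-analytic K\"ahler potential, with any sign of the vacuum energy. They can be made stable through $W$ alone exactly when a single vacuum can, that is, under Eq.~(\ref{bound}). Stable Minkowski and dS valleys can follow exactly those arcs that satisfy Eq.~(\ref{twothirds}). Every smaller dimension can also be obtained, and generically no larger one can. With a reflection symmetry, Eqs.~(\ref{Wreal}) and (\ref{M}) give the superpotentials and the scalar masses explicitly.

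These results are classical. The superpotential is constructed on a neighbourhood of the valley and need not extend to the whole moduli space, so we make no claim about tunnelling. It is tuned to $K$, and in general no symmetry protects the flatness against loop corrections. We do not explain the smallness of $\Lambda$, and we leave open which of these superpotentials arise in string theory.

\appendix

\section{Mass Formulae}\label{appA}

The formulae below agree with those of Ref.~\cite{covi}, whose curvature has the opposite sign. At a given point choose coordinates and a K\"ahler gauge with
\begin{equation}
K=|Z|^2-\tfrac14R(Z,Z)+O(|Z|^5),\qquad
W=a+b\cdot Z+\tfrac12\mu(Z,Z)+\tfrac16W_{ijk}Z^iZ^jZ^k+\dots
\end{equation}
To second order,
\begin{equation}
D_iW=b_i+(\mu Z)_i+a\bar Z^i+\tfrac12W_{ijk}Z^jZ^k+(b\cdot Z)\bar Z^i .
\end{equation}
The inverse metric adds $R(\bar b,Z)$ to $\sum_i|D_iW|^2$. Collecting terms gives
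\begin{equation}
V=\Lambda+2\re\left[(\mu\bar b-2\bar ab)\cdot Z\right]+H(Z)+\re\left[(\bar b_iW_{ijk}-\bar a\mu_{jk})Z^jZ^k\right]+O(|Z|^3),
\end{equation}
where
\begin{equation}
H(Z)=(\Lambda+|a|^2)|Z|^2-|b\cdot Z|^2+|\mu Z|^2+R(\bar b,Z).
\end{equation}
The linear term gives Eq.~(\ref{stat}). When it vanishes, $|\mu v|^2=4|a|^2|v_\parallel|^2+|\mu v_\perp|^2$. Together with $\Lambda=F^2-3|a|^2$, this gives Eq.~(\ref{H}).

Along a curve, the choice of $\vartheta$ gives $d(K/2+i\vartheta)/dt=K_i\dot Z^i$. Hence
\begin{equation}
\frac{d}{dt}\left(e^{K/2+i\vartheta}W\right)=e^{K/2+i\vartheta}\dot Z^iD_iW,\qquad
\frac{\nabla}{dt}\left(e^{K/2+i\vartheta}D_iW\right)=e^{K/2+i\vartheta}\left(\dot Z^jD_jD_iW+g_{i\bar j}\dot{\bar Z}{}^jW\right).
\end{equation}
In a parallel frame these are Eq.~(\ref{transport}). They are equivalent to $\dot W=\dot Z^i\partial_iW$ and $d(\partial_iW)/dt=\dot Z^j\partial_j\partial_iW$, which is the form used in Step 1 of Sec.~\ref{arb2}.

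\section{The Cartan--K\"ahler Step}\label{appB}

A real $k$-plane $E$ tangent to $\Sigma$ is called integral if all $\theta^r$ and $d\theta^r$ vanish on it. If $u_1,\dots,u_k$ is a basis of $E$, its polar space $\mathcal P(E)$ is the common kernel of the $3(k+1)$ covectors $\theta^r$ and $d\theta^r(u_i,\,\cdot\,)$. The plane is regular if two conditions hold near it: the integral planes are cut out by those of their defining equations that have independent differentials, and $\dim\mathcal P$ is constant on them. We use the following form of the Cartan--K\"ahler theorem \cite[Ch.~III, Theorem 2.2]{bcggg}.

\medskip\noindent
\emph{Let $X_k$ be a connected analytic $k$-manifold whose tangent planes are regular integral planes of an analytic differential system. Suppose that $c=\dim\mathcal P(TX_k)-k-1\ge0$. Let $Y\supset X_k$ be an analytic submanifold of codimension $c$, transverse to $\mathcal P(TX_k)$ at every point of $X_k$. Then there is a connected analytic integral $(k+1)$-manifold $X_{k+1}$ with $X_k\subset X_{k+1}\subset Y$.}
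\medskip

An integral plane is regular whenever its $3(k+1)$ covectors are independent. To see this, order the equations $\theta^r(u_j)=0$ and $d\theta^r(u_i,u_j)=0$, $i<j$, by the index $j$. Those with a given $j$ are independent linear conditions on $u_j$ and do not involve later vectors. Their Jacobian is therefore block triangular and of full rank. Independence is an open condition, so $\dim\mathcal P$ is also locally constant.

Let $E_k$ be the real span of $e_1,\dots,e_k$ along $\hat X$. By Steps 1 and 2 of Sec.~\ref{arb2}, $E_k$ is integral for $k\le N$ and has independent covectors for $k<N$. We construct integral manifolds $X_k\supset\hat X$, tangent to $E_k$ along $\hat X$, by induction. The induction starts from $\hat X$ itself, with $k=0$ for a point and $k=1$ for an arc. An arc is first continued analytically a little beyond its ends.

Suppose that $X_k$ has been found, with $k<N$. After shrinking it about $\hat X$, all its tangent planes have independent covectors and so are regular. Moreover
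\begin{equation}
c=4N+1-4(k+1)\ge1 .
\end{equation}
Give $\Sigma$ the metric induced by $\mathbb C^{2N+1}$. Along $\hat X$ take $e_{k+1}$ and the $3(k+1)$ vectors that are metrically dual to the covectors of $E_k$. These vectors are analytic. Extend them to $X_k$ by composing with the nearest-point map onto $\hat X$.

Let $Y$ be obtained by adding small linear combinations of these vectors to the points of $X_k$, and then projecting to the nearest point of $\Sigma$. Near $\hat X$, this is an analytic manifold of dimension $4(k+1)$, and so of codimension $c$. Along $\hat X$,
\begin{equation}
TY=E_{k+1}\oplus\mathcal P(E_k)^\perp,\qquad E_{k+1}\subset\mathcal P(E_k).
\end{equation}
Thus $Y$ is transverse to the polar spaces on $\hat X$, and after a further shrinking on all of $X_k$. The theorem gives $X_{k+1}$. Along $\hat X$ its tangent plane lies in $TY\cap\mathcal P(E_k)=E_{k+1}$, and so equals $E_{k+1}$. This completes the induction, and $\hat L=X_N$ is the manifold used in Step 3.

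\end{document}
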